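\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\newtheorem{ex}[thm]{Example}
\def\a{\mathfrak{a}}
\def\bp{\mathbf{p}}
\def\bq{\mathbf{q}}
\def\bx{\operatorname{bx}}
\def\codim{\operatorname{codim}}
\def\cone{\operatorname{cone}}
\def\db{\operatorname{D^b}}
\def\ds{\operatorname{D^{sg}}}
\def\dx{\operatorname{dx}}
\def\edim{\operatorname{edim}}
\def\Ext{\operatorname{Ext}}
\def\ge{\geqslant}
\def\H{\operatorname{H}}
\def\K{\mathcal{K}}
\def\le{\leqslant}
\def\level{\operatorname{level}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\O{\mathcal{O}}
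\def\p{\mathfrak{p}}
\def\spec{\operatorname{Spec}}
\def\T{\mathcal{T}}
\def\thick{\operatorname{thick}}
\def\Tor{\operatorname{Tor}}
\def\Z{\mathbb{Z}}
\begin{document}
\title{On slow generation over local rings that are not complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $R$ be a commutative noetherian local ring with residue field $k$.
We prove that $R$ is a complete intersection if and only if there is one number $N$ such that every object of the bounded derived category $\db(R)$ which builds $k$ does so with at most $N$ extensions.
In particular, an artinian local ring is a complete intersection if and only if $\db(R)$ has finite Orlov spectrum.
The same criterion holds in the singularity category $\ds(R)$ whenever $R$ has a nonzero periodic module, for instance when $R$ has an embedded deformation or an exact pair of zero-divisors.
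This yields isolated singularities, including Gorenstein ones, whose singularity categories have infinite Orlov spectrum.
Thus the finiteness theorem of Ballard, Favero and Katzarkov for hypersurfaces fails for general isolated singularities, and the affine singular case of a question of Orlov has a negative answer.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The {\em generation time} of an object of a triangulated category is the number of extensions needed to build the whole category from it, up to finite direct sums, direct summands and shifts.
The set of finite generation times is the {\em Orlov spectrum} of the category.
Orlov \cite{O} asked whether this set is bounded for the derived category of a scheme, smooth or not.
Ballard, Favero and Katzarkov \cite{BFK} proved that it is bounded for the singularity category of an isolated hypersurface singularity.
A key step there is that every nonzero object builds the residue field within a fixed number of extensions.

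Takahashi \cite{dlr,udim} turned this step into a definition.
A local ring $(R,\m,k)$ is {\em dominant} if every nonzero object of $\ds(R)$ builds $k$, and {\em uniformly dominant} if the number of extensions needed is bounded.
He used the latter property to bound Orlov spectra for further classes of isolated singularities.
Kobayashi and Takahashi \cite{KT} showed that uniform dominance is very common: for example, a Cohen--Macaulay local ring of codimension two with infinite residue field is uniformly dominant unless it is a complete intersection.
More recently, Kobayashi and Mifune \cite{KM} proved that Golod rings are uniformly dominant, and Kimura \cite{Ki} found dominant Gorenstein rings that are not hypersurfaces.

Uniform dominance combines two assertions: many objects build $k$, and those that do so build it quickly.
The first can fail, as it does for complete intersections of codimension at least two.
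The works above give no example where the second fails.
To isolate it, we put
$$
\bx_\T(k)=\sup\{\level_\T^X(k)\mid X\in\T,\ k\in\thick_\T X\}
$$
for $\T=\db(R)$ or $\ds(R)$, and call this the {\em building index} of $k$ in $\T$.
Here $\level_\T^X(k)$ is the number of extensions needed to build $k$ from $X$.
A local ring is uniformly dominant exactly when it is dominant and $\bx_{\ds(R)}(k)$ is finite.

\begin{ques}\label{q}
\begin{enumerate}[(1)]
\item
For which local rings is the building index of the residue field finite?
\item
Can the derived category or the singularity category of a local ring have infinite Orlov spectrum?
\end{enumerate}
\end{ques}

Our first theorem answers Question \ref{q}(1) for the derived category of an arbitrary local ring.

\begin{thm}\label{A}
The following are equivalent for a local ring $(R,\m,k)$.
\begin{enumerate}[\rm(1)]
\item
The ring $R$ is a complete intersection.
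\item
One has $\bx_{\db(R)}(k)<\infty$.
\end{enumerate}
If $R$ is artinian, they are also equivalent to the following.
\begin{enumerate}[\rm(1)]
\setcounter{enumi}{2}
\item
The Orlov spectrum of $\db(R)$ is finite.
\end{enumerate}
\end{thm}

The main point is the implication (2)$\Rightarrow$(1), which needs no hypothesis on the dimension, the depth or the characteristic.
The closest earlier result is the theorem of Pollitz \cite{P}, answering a question of Dwyer, Greenlees and Iyengar \cite{DGI}, that $R$ is a complete intersection if and only if every nonzero object of $\db(R)$ builds a nonzero perfect complex.
That theorem detects other rings through objects which fail to build something.
Ours detects them through objects which do build $k$, but slowly.

Theorem \ref{A} cannot hold verbatim for $\ds(R)$, because of the uniformly dominant rings.
It does hold as soon as there is a periodic module, that is, a module isomorphic to one of its positive syzygies.

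\begin{thm}\label{B}
Let $(R,\m,k)$ be a local ring whose completion has a nonzero periodic module.
This is the case if $R$ has an embedded deformation or an exact pair of zero-divisors.
Then the following are equivalent.
\begin{enumerate}[\rm(1)]
\item
The ring $R$ is a complete intersection.
\item
One has $\bx_{\ds(R)}(k)<\infty$.
\end{enumerate}
If $R$ is excellent and has an isolated singularity, they are also equivalent to the following.
\begin{enumerate}[\rm(1)]
\setcounter{enumi}{2}
\item
The Orlov spectrum of $\ds(R)$ is finite.
\end{enumerate}
\end{thm}

For example, the cone over a general quadric section of the Grassmannian $\operatorname{Gr}(2,5)$ is a Gorenstein isolated singularity whose singularity category has infinite Orlov spectrum.
Combining our theorems with those of \cite{KT}, we find where finiteness ends for small codimension and small length.

\begin{cor}\label{C}
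\begin{enumerate}[\rm(1)]
\item
Let $R$ be an excellent Cohen--Macaulay local ring with an isolated singularity and infinite residue field.
If $\codim R\le2$, then $\ds(R)$ has finite Orlov spectrum.
This fails in codimension three.
\item
Let $R$ be a non-Gorenstein artinian local ring of length at most six.
Then $\ds(R)$ has finite Orlov spectrum if and only if $R$ is uniformly dominant.
\end{enumerate}
\end{cor}

We also show that a reduced affine scheme of finite type over an infinite field whose derived category has finite Orlov spectrum is a local complete intersection in codimension one (Theorem \ref{curve}).
We have not been able to prove the implication (3)$\Rightarrow$(1) of Theorem \ref{A} in arbitrary dimension; see Question \ref{open}.

The slow generators are explicit.
Their main summand is the cone of a square matrix over $\Ext_R(k,k)$ which factors through a smaller rank, that is, a non-full matrix in the sense of Cohn.
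They build $k$ for formal reasons, whatever the entries are.
To see that they do so slowly, we specialize the entries to commuting operators for which the matrix becomes a scalar $z$, and show that a high power of $z$ is nonzero.
This last step is a form of the Nullstellensatz degree bound of Buss and Pitassi \cite{BP} for the induction principle, and we prove it through the reversible pebble game, as in \cite{RMNR}.
Avramov's theorem on the growth of deviations \cite{A} supplies as many commuting operators as we need when $R$ is not a complete intersection.

The paper is arranged as follows.
Section 2 fixes terminology and relates building indices to Orlov spectra.
Section 3 introduces the matrices and proves the nonvanishing statement.
In Section 4 we realize the commuting operators on a perfect complex and prove Theorem \ref{main}, which is the source of all our lower bounds.
Section 5 gives the upper bound for complete intersections.
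In Section 6 we deduce the results stated above and give examples.

\section{Levels, building indices and Orlov spectra}

This section sets up the categorical language and records one elementary lemma.

\begin{conv}
All rings are commutative and noetherian, and $(R,\m,k)$ denotes a local ring with completion $\widehat R$.
We write $\db(R)$ for the bounded derived category of finitely generated $R$-modules, and $\ds(R)$ for its Verdier quotient by the perfect complexes.
Outside Section 5, complexes are graded homologically, so that $X[1]_n=X_{n-1}$.
An unadorned tensor product is taken over $R$.
A complex $F$ of free $R$-modules is {\em minimal} if $\partial F\subseteq\m F$.
\end{conv}

We count extensions as in \cite{KT}.

\begin{dfn}
Let $X$ and $Y$ be objects of a triangulated category $\T$.
\begin{enumerate}[(1)]
\item
Put $\langle X\rangle_0=0$, and let $\langle X\rangle_1$ consist of the direct summands of finite direct sums of shifts of $X$.
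For $n\ge2$, let $\langle X\rangle_n$ consist of the direct summands of objects $V$ lying in a triangle $U\to V\to W\to U[1]$ with $U\in\langle X\rangle_{n-1}$ and $W\in\langle X\rangle_1$.
The union of all $\langle X\rangle_n$ is the thick closure $\thick_\T X$.
\item
Put $\level_\T^X(Y)=\inf\{n\ge-1\mid Y\in\langle X\rangle_{n+1}\}$.
The {\em building index} $\bx_\T(Y)$ is the supremum of the finite values of $\level_\T^X(Y)$ as $X$ runs over $\T$.
\item
We call $X$ a {\em generator} if $\thick_\T X=\T$, and a {\em strong generator} if $\langle X\rangle_{n+1}=\T$ for some $n\ge0$.
The least such $n$ is the {\em generation time} of $X$.
The {\em Orlov spectrum} of $\T$ is the set of generation times of its strong generators.
\end{enumerate}
\end{dfn}

\begin{rem}\label{basic}
We use the following facts freely.
\begin{enumerate}[(1)]
\item
Exact functors do not increase levels.
If $Y\in\langle X\rangle_a$ and $X\in\langle W\rangle_b$, then $Y\in\langle W\rangle_{ab}$.
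Hence, if $\T$ has a strong generator, then every generator is strong.
\item
Let $\K$ be a thick subcategory of $\T$.
One has $Y\in\thick_{\T/\K}X$ if and only if $Y\in\thick_\T(X\oplus K)$ for some $K\in\K$.
\item
If $R$ is quasi-excellent of finite Krull dimension, not necessarily local, then $\db(R)$ has a strong generator \cite{Ao}.
If $R$ is artinian local, then $k$ is a strong generator of $\db(R)$.
If $R$ is local with an isolated singularity, then $k$ is a generator of $\ds(R)$ \cite{T}.
\end{enumerate}
\end{rem}

\begin{lem}\label{spec}
Let $\T$ be a triangulated category with a strong generator.
\begin{enumerate}[\rm(1)]
\item
Let $Y$ be a generator of $\T$.
The Orlov spectrum of $\T$ is finite if and only if $\bx_\T(Y)<\infty$.
\item
If the Orlov spectrum of $\T$ is finite, then so is that of every Verdier quotient $\T/\K$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $\T=\langle Y\rangle_r$.
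An object $X$ is a generator if and only if $l=\level^X_\T(Y)$ is finite, and then its generation time lies between $l$ and $r(l+1)$.

(2) Let $X$ be a generator of $\T/\K$.
By Remark \ref{basic}(2), applied to a generator of $\T$, there is $K\in\K$ such that $X\oplus K$ generates $\T$.
Its generation time in $\T$ is at least that of $X$ in $\T/\K$.
\end{proof}

\section{A non-full matrix and the pebble game}

In this section we construct the generators in an arbitrary triangulated category, together with the commutative relations against which they will be tested.

\begin{dfn}\label{data}
Fix an integer $M\ge1$, and put $s=2^M$ and $m=M+1$.
Let
$$
A=\Z[\alpha_i,\beta_i,p_i,r_i\mid0\le i\le s]
$$
be a standard graded polynomial ring in $D=4(s+1)$ variables.
Put $a_i=\alpha_i^m$ and $b_i=\beta_i^m$, and consider the matrices
$$
\bp=\begin{pmatrix}p_0&&\\r_0&\ddots&\\&\ddots&p_s\\&&r_s\end{pmatrix},\qquad
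\bq=\begin{pmatrix}a_0&b_0&&\\&\ddots&\ddots&\\&&a_s&b_s\end{pmatrix}
$$
of sizes $(s+2)\times(s+1)$ and $(s+1)\times(s+2)$.
Put $u_i=p_ia_i$, $x_i=r_ib_i$, $z=u_0$ and $w=z\alpha_0\cdots\alpha_s$.
Let $\a$ be the homogeneous ideal of $A$ generated by the entries of $\bp\bq-z\cdot\mathrm{id}$.
With the convention $u_{s+1}=0$, it is generated by
$$
p_ib_i,\qquad r_ia_i,\qquad u_{i+1}+x_i-u_0\qquad(0\le i\le s).
$$
\end{dfn}

The first lemma assumes no relations, not even commutativity, among the morphisms involved.

\begin{lem}\label{formal}
Let $E$ be an object of a triangulated category, and let $d$ be an even integer.
Substitute for each variable of $A$ a morphism $E\to E[d]$, so that the matrices define morphisms
$$
E^{\oplus(s+2)}\xrightarrow{\ \bq\ }E[md]^{\oplus(s+1)}\xrightarrow{\ \bp\ }E[(m+1)d]^{\oplus(s+2)}.
$$
Put $G=\cone(\bp\circ\bq)\oplus\bigoplus_{i=0}^s\cone(\alpha_i)$.
Then $\thick G=\thick E$.
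\end{lem}

\begin{proof}
Clearly $G\in\thick E$.
In the Verdier quotient by $\thick G$, the morphisms $\alpha_i$ and $\bp\circ\bq$ are invertible.
Let $\iota\colon E^{\oplus(s+1)}\to E^{\oplus(s+2)}$ be the inclusion of the first $s+1$ summands.
The matrix of $\bq\circ\iota$ is triangular with diagonal entries $\alpha_i^m$, so $\bq\circ\iota$ is invertible.
Thus $\bq$ is both a split epimorphism and a split monomorphism, and hence is invertible.
It follows that $\iota$ is invertible.
Its cone $E$ is therefore zero in the quotient, which means $E\in\thick G$.
\end{proof}

The nonvanishing statement rests on Bennett's reversible pebble game \cite{Be}.

\begin{dfn}
A {\em move} changes a finite set $U$ of positive integers by adding or removing one integer $i$, subject to the condition that $i=1$ or $i-1\in U$.
The reverse of a move is a move.
We say that $U$ is {\em $M$-reachable} if it can be obtained from the empty set by moves passing only through sets with at most $M$ elements.
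\end{dfn}

The next lemma is well known \cite{LV}; we include its short proof.

\begin{lem}\label{pebble}
Every element of an $M$-reachable set is less than $2^M$.
\end{lem}

\begin{proof}
We use induction on $M$, the case $M=0$ being trivial.
Put $h=2^{M-1}$, and suppose that a sequence of moves through sets of size at most $M$ ends at a set with an element $\ge2h$.
Split each set into its lower part, inside $[1,h]$, and its upper part.
Let $t$ be the last time at which the upper part is empty.
The next move adds $h+1$, so the lower part contains $h$ at times $t$ and $t+1$.

After time $t$ the upper part is nonempty, so the lower part has at most $M-1$ elements.
If the lower part ever became empty after time $t$, then reversing its moves would give an $(M-1)$-reachable set containing $h$, against the induction hypothesis.
Hence the lower part stays nonempty, and the upper part has at most $M-1$ elements from time $t$ on.
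Subtracting $h$ from the upper parts, we obtain an $(M-1)$-reachable set with an element $\ge h$.
This again contradicts the induction hypothesis.
\end{proof}

The following proposition shows that $w^M$ is nonzero modulo $\a$ over every field.

\begin{prop}\label{lambda}
There is an additive map $\lambda\colon A\to\Z$ such that $\lambda(\a)=0$ and $\lambda(w^M)=1$, and which vanishes in all degrees other than that of $w^M$.
\end{prop}

\begin{proof}
The monomials $u_i,x_i$ generate a polynomial subring $\Z[u,x]$ of $A$.
Call a monomial of $A$ {\em special} if it has the form $(\alpha_0\cdots\alpha_s)^M\mu$ with $\mu$ a monomial in the $u_i,x_i$.
Equivalently, for each $i$ its exponents $e(\cdot)$ satisfy
$$
e(\alpha_i)=M+m\,e(p_i),\qquad e(\beta_i)=m\,e(r_i).
$$
Define an additive map $\rho\colon A\to\Z[u,x]$ by sending $(\alpha_0\cdots\alpha_s)^M\mu$ to $\mu$ and all other monomials to $0$.
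Multiplication by $u_i$ or $x_i$ preserves both the validity and the failure of the displayed equations, so $\rho$ is $\Z[u,x]$-linear.
A special monomial divisible by $p_ib_i$ has $e(p_i),e(r_i)\ge1$.
Since $M<m$, the same holds for one divisible by $r_ia_i$.
In both cases its image is divisible by $u_ix_i$.
Hence $\rho(\a)$ lies in the ideal generated by all $u_ix_i$ and $u_{i+1}+x_i-u_0$.

Let $\rho'\colon A\to\Z[u_0,\dots,u_s]$ be $\rho$ followed by the substitution $x_i\mapsto u_0-u_{i+1}$.
Then $\rho'(w^M)=u_0^M$, and $\rho'(\a)$ lies in the ideal
$$
\mathfrak{b}=(u_iu_0-u_iu_{i+1}\mid0\le i<s)+(u_su_0).
$$
For a monomial $\mu$ in $u_0,\dots,u_s$, let $U(\mu)$ be the set of $i\ge1$ such that $u_i$ divides $\mu$.
Put $\lambda'(\mu)=1$ if $\mu$ has degree $M$ and $U(\mu)$ is $M$-reachable, and $\lambda'(\mu)=0$ otherwise.

Let $\nu$ be a monomial of degree $M-2$.
For $i<s$, the sets $U(\nu u_iu_0)$ and $U(\nu u_iu_{i+1})$ have at most $M$ elements, and are either equal or related by a move.
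So one is $M$-reachable if and only if the other is.
The set $U(\nu u_su_0)$ contains $s=2^M$, so it is not $M$-reachable by Lemma \ref{pebble}.
Therefore $\lambda'(\mathfrak{b})=0$, while $\lambda'(u_0^M)=1$.
The map $\lambda=\lambda'\rho'$ has the required properties.
\end{proof}

\section{Lower bounds for building indices}

In this section we transfer the construction above to a local ring.
In order to treat the derived category and the singularity category together, we work modulo a thick subcategory attached to a periodic complex.

\begin{dfn}\label{periodic}
A {\em periodic complex} is a nonzero minimal complex $F$ of finitely generated free $R$-modules such that $F_n=0$ for $n<0$ and, for some even $q>0$, one has $F_{n+q}=F_n$ for $n\ge0$ and $\partial_{n+q}=\partial_n$ for $n\ge1$.
No exactness is required.
We put
$$
\K_F=\{X\in\db(R)\mid\Tor^R_n(X,F)=0\text{ for all }n\gg0\},
$$
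which is a thick subcategory of $\db(R)$.
\end{dfn}

We recall the facts on acyclic closures that we need; see \cite[\S\S6.3, 7.1, 10.2]{A} and \cite{GL}.

\begin{rem}\label{closure}
\begin{enumerate}[(1)]
\item
Let $T=R\langle Y\rangle$ be the acyclic closure of $k$.
It is a minimal free resolution of $k$, obtained by adjoining exterior variables in odd degrees and divided power variables in even degrees.
The set $Y_d$ of variables of degree $d$ has $\varepsilon_d$ elements, where $\varepsilon_d$ is the $d$th deviation of $R$.
\item
For each $y\in Y_d$ there is an $R$-linear chain derivation of $T$ of degree $-d$, compatible with divided powers, which sends $y$ to $1$ and the other elements of $Y_d$ to $0$.
The classes of these derivations form a basis of a subspace $\pi^d\subseteq\Ext_R^d(k,k)$ of dimension $\varepsilon_d$.
\item
Let $L$ be a minimal complex of finitely generated free modules which is bounded below.
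A class $\theta\in\Ext_R^d(k,k)$ induces a natural endomorphism $\theta_L$ of degree $-d$ of
$$
\Tor^R(k,L)=\H(T\otimes L)=k\otimes L.
$$
If $\theta\in\pi^d$ with $d$ even, and $L'$ is a second such complex, then
$$
\theta_{L\otimes L'}=\theta_L\otimes1+1\otimes\theta_{L'}.
$$
Indeed, the multiplication $(T\otimes L)\otimes(T\otimes L')\to T\otimes L\otimes L'$ induces the identification $(k\otimes L)\otimes_k(k\otimes L')=k\otimes L\otimes L'$, and $\theta$ is represented by a derivation.
\end{enumerate}
\end{rem}

The next lemma is the only place where we use that $R$ is not a complete intersection.

\begin{lem}\label{even}
If $R$ is not a complete intersection, then the deviations $\varepsilon_d$ with $d$ even are unbounded.
\end{lem}

\begin{proof}
By Avramov's theorem \cite[Theorem 8.2.3]{A}, there are a real number $\gamma>1$ and integers $0<s_1<s_2<\cdots$ such that $\varepsilon_{s_j}\ge\gamma^{s_j}$ and $s_{j+1}=i_j(s_j-1)+2$ for some integers $i_j$.
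If $s_j$ is odd, then $s_{j+1}$ is even.
Hence infinitely many $s_j$ are even.
\end{proof}

We now realize the relations $\a$ on a perfect complex.
Keep the notation of Definition \ref{data}, and list the variables of $A$ as $\chi_1,\dots,\chi_D$.

\begin{prop}\label{Z}
Suppose that $R$ is not a complete intersection, and let $F$ be a periodic complex.
There exist an even integer $d$, classes $\theta_1,\dots,\theta_D\in\Ext_R^d(k,k)$, and a bounded minimal complex $Z$ of finitely generated free $R$-modules, with the following properties.
\begin{enumerate}[\rm(1)]
\item
The ring $A/\a$ acts on $Z$, each $\chi_i$ acting as a chain map of degree $-d$.
\item
The element $w^M$ acts nontrivially on $k\otimes Z$.
\item
One has $(\theta_i)_{F\otimes Z}=1\otimes\chi_i$ on $(k\otimes F)\otimes_k(k\otimes Z)$ for all $i$.
\end{enumerate}
\end{prop}

\begin{proof}
{\em Step 1: classes acting trivially on $k\otimes F$.}
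Let $q$ be as in Definition \ref{periodic}, and let $b$ be the largest rank of a module $F_n$.
By Lemma \ref{even} there is an even $d$ with $\varepsilon_d\ge D+qb^2$.
Requiring $\theta_F$ to vanish on $k\otimes F_n$ for $d\le n<d+q$ imposes at most $qb^2$ linear conditions on $\theta\in\pi^d$.
Choose a $D$-dimensional subspace $\Pi\subseteq\pi^d$ satisfying them.
The identity maps $F_n\to F_{n-q}$ for $n\ge q$ form a chain map $F\to F[q]$, and the map it induces on $k\otimes F$ commutes with $\theta_F$.
By induction on $n$ we get $\theta_F=0$ in all degrees, for every $\theta\in\Pi$.

{\em Step 2: the action on $k\otimes T$.}
The map $T\otimes T\to k\otimes T$ is a surjective quasi-isomorphism which preserves products and divided powers.
Lift each $y\in Y$ to a cycle $\tilde y$ of $T\otimes T$.
Products of divided powers of the $\tilde y$ are then cycles lifting the monomial basis of $k\otimes T$.
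For $\theta\in\pi^d$, the derivation $\theta\otimes1$ kills $\tilde y$ when $y$ has degree less than $d$.
Consequently, on $k\langle Y_{\le d}\rangle\subseteq k\otimes T$ we have
$$
\theta_T=\sum_{y\in Y_d}\theta_T(y)\,\frac{\partial}{\partial y},\qquad\theta_T(y)\in k,
$$
where $\partial/\partial y$ sends $y^{(j)}$ to $y^{(j-1)}$.
In degree $d$, the map $\theta_T$ is the image of $\theta$ under the duality between $\Ext_R^d(k,k)$ and $\Tor_d^R(k,k)$.
So the linear map $\theta\mapsto(\theta_T(y))_{y\in Y_d}$ is injective on $\pi^d$.
We can therefore choose $y_1,\dots,y_D\in Y_d$ and a basis $\theta_1,\dots,\theta_D$ of $\Pi$ such that $(\theta_i)_T(y_j)=\delta_{ij}$.

{\em Step 3: the complex $Z$.}
Let $\Gamma=\Z\langle y_1,\dots,y_D\rangle$ be the divided power algebra.
Letting $\chi_i$ act as $\partial/\partial y_i$ makes $\Gamma$ the graded $\Z$-dual of $A$.
Since $\partial y_i\in R\langle Y_{<d}\rangle$, the subalgebra $T'=R\langle Y_{<d}\rangle\otimes_\Z\Gamma$ is a subcomplex of $T$.
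Its differential is
$$
\partial\otimes1+\sum_{i=1}^D(\partial y_i)\otimes\chi_i.
$$
Thus $A$ acts on $T'$ by chain maps.
By Step 2, $(\theta_i)_T$ agrees with $\chi_i$ on $k\otimes T'$.

Let $\Gamma'=\{\gamma\in\Gamma\mid\a\gamma=0\}$.
This is a graded $A$-submodule, and $\Gamma/\Gamma'$ is torsionfree over $\Z$, so $\Gamma'$ is a direct summand of $\Gamma$ as a graded abelian group.
The functional $\lambda$ of Proposition \ref{lambda} is a homogeneous element $\gamma\in\Gamma'$ with $w^M\gamma=1$.
Let $Z$ be the part of $R\langle Y_{<d}\rangle\otimes_\Z\Gamma'$ in degrees at most the degree of $\gamma$.
It is a bounded $A$-stable subcomplex of $T'$, killed by $\a$, and it is a direct summand of $T$ as a graded $R$-module.
Hence $Z$ is a minimal complex of finitely generated free modules satisfying (1), and the element $\gamma$ shows (2).

Finally, $k\otimes Z\to k\otimes T$ is injective, so $(\theta_i)_Z=\chi_i$ by naturality.
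As $(\theta_i)_F=0$, Remark \ref{closure}(3) gives (3).
\end{proof}

We can now prove the theorem from which all our lower bounds follow.

\begin{thm}\label{main}
Let $(R,\m,k)$ be a local ring which is not a complete intersection, and let $F$ be a periodic complex.
For every $N\ge1$ there is an object $G\in\db(R)$ such that
$$
\thick_{\db(R)}G=\thick_{\db(R)}k\qquad\text{and}\qquad k\notin\langle G\rangle_N\ \text{ in }\ \db(R)/\K_F.
$$
In particular, $\bx_{\db(R)/\K_F}(k)=\infty$.
\end{thm}

\begin{proof}
Take $M=2N$ in Definition \ref{data}, and let $d$, $\theta_i$ and $Z$ be as in Proposition \ref{Z}.
Substitute $\theta_i\colon k\to k[d]$ for $\chi_i$, and let $G$ be the object given by Lemma \ref{formal} for $E=k$.
Then $\thick G=\thick k$.

For $X\in\db(R)$ put
$$
\mathsf{H}(X)=\prod_{n\in\Z}\Tor^R_n(X,F\otimes Z)\Big/\bigoplus_{n\in\Z}\Tor^R_n(X,F\otimes Z).
$$
The action on $Z$ makes $\mathsf{H}$ a homological functor to $A/\a$-modules, and reindexing identifies $\mathsf{H}(X[1])$ with $\mathsf{H}(X)$.
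If $X\in\K_F$, then $X\otimes F$ has bounded homology, and so does $X\otimes F\otimes Z$, because $Z$ is perfect.
Thus $\mathsf{H}$ vanishes on $\K_F$ and factors through $\db(R)/\K_F$.

By Proposition \ref{Z}(3), the map $\mathsf{H}(\theta_i)$ is multiplication by $\chi_i$ on $\mathsf{H}(k)$.
Since $\a$ acts as zero, $\mathsf{H}(\bp\circ\bq)$ is multiplication by $z$ on $\mathsf{H}(k)^{\oplus(s+2)}$.
The long exact sequences show that $z^2$ kills $\mathsf{H}(\cone(\bp\circ\bq))$ and that $\alpha_i^2$ kills $\mathsf{H}(\cone(\alpha_i))$.
Hence $w^2\mathsf{H}(G)=0$.
By induction on $n$, we get $w^{2n}\mathsf{H}(X)=0$ for every $X$ lying in $\langle G\rangle_n$ in $\db(R)/\K_F$.

On the other hand, $\Tor^R(k,F\otimes Z)=(k\otimes F)\otimes_k(k\otimes Z)$.
The first factor is nonzero in infinitely many degrees, and $w^{2N}$ acts nontrivially on the second by Proposition \ref{Z}(2).
Therefore $w^{2N}\mathsf{H}(k)\ne0$, and $k\notin\langle G\rangle_N$.
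\end{proof}

\section{Upper bounds over complete intersections}

This section proves the other half of Theorem \ref{A}, with an explicit bound.
The argument is a quantitative version of the tensor nilpotence method of Hopkins \cite{Ho}.
Its use of a blowup follows the proofs of the Brian\c{c}on--Skoda theorem in \cite{LT,MMRS}.
Here complexes are graded cohomologically.

\begin{lem}\label{poly}
Let $S$ be a polynomial ring over a field in $c$ variables of degree $2$, regarded as a dg algebra with zero differential.
Let $C$ be a dg $S$-module such that $\H(C)$ is finitely generated of positive rank over $S$.
Then $S\in\langle C\rangle_{(c+1)^2}$ in the derived category of $S$.
\end{lem}

\begin{proof}
Every dg $S$-module with finitely generated homology lies in $\langle S\rangle_{c+1}$ by \cite[Theorem 5.5]{ABIM}.
We may assume that $C$ is semifree of finite rank and, after a shift, that its even homology has positive rank.
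All tensor products in this proof are over $S$.
Let $C^\vee$ be the dual of $C$, let $E$ be the cone of the evaluation map $C^\vee\otimes C\to S$, and let $\eta\in E$ be the image of $1\in S$.

We claim that $\eta^{\otimes(c+1)}$ is a boundary in $E^{\otimes(c+1)}$.
Granting this, $S$ is a direct summand of the fiber of $S\to E^{\otimes(c+1)}$.
That fiber is an iterated extension of the $c+1$ objects $E^{\otimes i}\otimes C^\vee\otimes C$ with $0\le i\le c$, each of which lies in $\langle C\rangle_{c+1}$.
The lemma follows.

To prove the claim we may reduce all gradings modulo $2$ and regard $S$ as an ordinary ring, since a preimage can be replaced by its homogeneous component.
Write $C=C^0\oplus C^1$ and $E=E^0\oplus E^1$.
Over the fraction field of $S$, the boundaries and the cycles in $C^0$ define a point of a product of two Grassmannians over $S$.
Let $X$ be the closure of this point.
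It is an integral scheme of dimension $c$, projective and birational over $\spec S$.
It carries subbundles $\mathcal{B}\subsetneq\mathcal{Z}\subseteq C^0_X$ with $\partial C^1_X\subseteq\mathcal{B}$ and $\partial\mathcal{Z}=0$.
Locally on $X$, choose a section $v$ of $\mathcal{Z}$ and a linear form $\varphi$ on $C^0_X/\mathcal{B}$ with $\varphi(v)=1$.
Then $\varphi\otimes v$ is a cycle with evaluation $1$.
So $\eta$ is locally a boundary in $E_X$.

Let $L$ be the $\Z$-graded complex $E^1\to E^0\to E^1\to\cdots$, placed in degrees $-1,0,\dots,c+1$.
The map $\eta\colon\O_X\to L_X$ is zero on cohomology sheaves, so in the derived category of $X$ it factors through $\tau^{\le-1}L_X$.
Hence $\eta^{\otimes(c+1)}$ factors through a complex with cohomology in degrees at most $-c-1$.
Such a complex has no hypercohomology in degree $0$, as $\dim X=c$.
Thus $\eta^{\otimes(c+1)}$ vanishes in
$$
\H^0(X,L_X^{\otimes(c+1)})=\H^0\big(L^{\otimes(c+1)}\otimes\mathbf{R}\Gamma(X,\O_X)\big).
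$$
Since $S$ is regular and $X\to\spec S$ is proper and surjective, the map $S\to\mathbf{R}\Gamma(X,\O_X)$ splits in the derived category \cite{Bh}.
So $\eta^{\otimes(c+1)}$ is a boundary in $L^{\otimes(c+1)}$.
A tensor of total degree $-1$ has all its factors in degrees at most $c-1$, where the differentials of $L$ and $E$ agree.
Hence $\eta^{\otimes(c+1)}$ is a boundary in $E^{\otimes(c+1)}$, as claimed.
\end{proof}

\begin{prop}\label{ci}
Let $R$ be a complete intersection with $e=\edim R$ and $c=\codim R$.
Then
$$
\bx_{\ds(R)}(k)\le\bx_{\db(R)}(k)\le(e+1)(c+1)^2-1.
$$
\end{prop}

\begin{proof}
If $k\in\thick_{\ds(R)}X$, then $k\in\thick_{\db(R)}(X\oplus R)$.
This gives the first inequality.

Let $K$ be the Koszul complex on a minimal generating set of $\m$.
Write $\widehat R=Q/(f_1,\dots,f_c)$ with $(Q,\n)$ regular and $f_i\in\n^2$.
The dg algebra $K$ is linked by quasi-isomorphisms to $k\otimes^{\mathbf{L}}_Q\widehat R$, which is an exterior algebra over $k$ on $c$ generators of homological degree one.
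The Bernstein--Gelfand--Gelfand correspondence \cite[Theorem 7.4]{ABIM} therefore gives an equivalence $\Phi$ from the derived category of dg $K$-modules with finitely generated homology to the corresponding category for the algebra $S$ of Lemma \ref{poly}.
It satisfies $\Phi(k)=S$ and $\H(\Phi(-))=\Ext_K(k,-)$.

As $K$ is self-dual, $\H(\Phi(K\otimes k))$ is a shift of $\Ext_R(k,k)$.
The Hilbert series $(1+t)^e/(1-t^2)^c$ of the latter has a pole of order $c$ at $t=1$.
Hence $\H(\Phi(K\otimes k))$ has positive rank over $S$.

Suppose that $k\in\thick_{\db(R)}X$.
Then $\Phi(K\otimes k)\in\thick\Phi(K\otimes X)$.
The dg modules with torsion homology form a thick subcategory, so $\H(\Phi(K\otimes X))$ has positive rank as well.
By Lemma \ref{poly}, we have $k\in\langle K\otimes X\rangle_{(c+1)^2}$ over $K$, and hence over $R$.
Since $K\otimes X\in\langle X\rangle_{e+1}$, the second inequality follows.
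\end{proof}

\section{Orlov spectra of derived and singularity categories}

We now apply Theorem \ref{main} to three kinds of periodic complexes.
The first has zero differential.

\begin{proof}[Proof of Theorem \ref{A}]
The implication (1)$\Rightarrow$(2) is Proposition \ref{ci}.
For the converse, take $F=\bigoplus_{i\ge0}R[2i]$.
Then $\K_F=0$, and Theorem \ref{main} shows that (2) fails whenever (1) does.
If $R$ is artinian, then (2) and (3) are equivalent by Remark \ref{basic}(3) and Lemma \ref{spec}(1).
\end{proof}

The second kind is a resolution.

\begin{proof}[Proof of Theorem \ref{B}]
We first check the two sufficient conditions.
If $(x,y)$ is an exact pair of zero-divisors, then $\widehat R/(x)$ is a nonzero periodic module.
Suppose that $R$ has an embedded deformation, that is, $\widehat R=S/(f)$ for a local ring $(S,\n)$ and an $S$-regular element $f\in\n^2$.
Write $f=\sum c_it_i$, where the $t_i$ generate $\n$ and $c_i\in\n$.
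On the Koszul complex of the $t_i$ over $S$, with basis $e_i$ in degree one, let $\sigma$ be multiplication by $\sum c_ie_i$.
Then $(\partial+\sigma)^2=f$.
This is a matrix factorization of $f$ with entries in $\n$.
Modulo $f$ it gives an exact minimal complex of period two \cite{E}, and so a nonzero periodic module.

The implication (1)$\Rightarrow$(2) is Proposition \ref{ci}.
Suppose that $R$ is not a complete intersection.
The minimal free resolution $F$ of a nonzero periodic $\widehat R$-module is a periodic complex over $\widehat R$, and $\K_F$ contains the perfect complexes.
Completion thus induces an exact functor $\ds(R)\to\db(\widehat R)/\K_F$.
It also induces an equivalence from $\thick_{\db(R)}k$ to $\thick_{\db(\widehat R)}k$.
So each object $G$ given by Theorem \ref{main} for $\widehat R$ comes from an object $G_0\in\db(R)$ with $k\in\thick G_0$.
We have $k\notin\langle G_0\rangle_N$ in $\ds(R)$, and (2) fails.

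If $R$ is excellent with an isolated singularity, then $k$ is a strong generator of $\ds(R)$ by Remark \ref{basic}.
Lemma \ref{spec}(1) then shows that (2) and (3) are equivalent.
\end{proof}

\begin{ex}\label{examples}
\begin{enumerate}[(1)]
\item
For $R=k[x,y]/(x,y)^2$, the Orlov spectrum of $\db(R)$ is infinite, although every nonzero object of $\ds(R)$ builds $k$ without any extension.
\item
The ring $R=k[x,y,z]/(x^2,xy,y^2,z^2)$ has length six and codimension three.
The pair $(z,z)$ is an exact pair of zero-divisors, so $\ds(R)$ has infinite Orlov spectrum.
The same holds for a generic standard graded algebra over an infinite field with Hilbert function $(1,e,e-1)$ and $e\ge3$, since it has an exact pair of zero-divisors by \cite[Corollary 8.5]{CJRSW}.
\item
Let $V$ be a smooth projective variety over an algebraically closed field, and let $S$ be the local ring at the vertex of its affine cone.
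Assume that $S$ is not a complete intersection.
For a general quadratic form $f$, the ring $R=S/(f)$ has an isolated singularity by Bertini's theorem.
Hence $\ds(R)$ has infinite Orlov spectrum, and so does $\db(R)$ by Lemma \ref{spec}(2).
For the Segre variety $\mathbb{P}^1\times\mathbb{P}^2$, the ring $R$ is a Cohen--Macaulay normal domain of dimension three and codimension three.
For $\operatorname{Gr}(2,5)$ in its Pl\"ucker embedding, it is a Gorenstein normal domain of dimension six and codimension four.
\end{enumerate}
\end{ex}

\begin{proof}[Proof of Corollary \ref{C}]
(1) By \cite[Theorem 6.14]{KT}, the ring $R$ is a complete intersection or uniformly dominant.
In either case $\bx_{\ds(R)}(k)$ is finite, by Proposition \ref{ci} or by definition, and Lemma \ref{spec}(1) applies.
For codimension three, see Example \ref{examples}(2) and (3).

(2) If $R$ is uniformly dominant, apply Lemma \ref{spec}(1).
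If not, then $R$ has an exact pair of zero-divisors by \cite[Corollary 5.7]{KT}.
As $R$ is not Gorenstein, it is not a complete intersection, and Theorem \ref{B} applies.
\end{proof}

The third kind of periodic complex comes from a hypersurface mapping onto $R$.
It allows us to treat one-dimensional singularities, where $k$ alone does not generate $\db(R)$.

\begin{thm}\label{curve}
Let $R$ be a quasi-excellent ring of finite Krull dimension, not necessarily local, such that $\db(R)$ has finite Orlov spectrum.
\begin{enumerate}[\rm(1)]
\item
For every minimal prime ideal $\p$, the local ring $R_\p$ is a complete intersection.
\item
If $R$ is reduced and essentially of finite type over an infinite field, then the same holds for every prime ideal $\p$ of height one.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\db(R_\p)$ is a Verdier quotient of $\db(R)$, Lemma \ref{spec}(2) allows us to replace $R$ by $R_\p$.
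Then (1) follows from Theorem \ref{A}.

For (2), suppose that the one-dimensional reduced local ring $R$ is not a complete intersection.
Write $R=Q/I$ with $(Q,\n)$ regular local and $0\ne I\subseteq\n^2$.
The normalization $V$ of $R$ is module-finite over $R$, and is a finite product of semilocal principal ideal domains.
The $V$-module $I\otimes_QV$ has positive rank over each factor, so there is a $V$-linear surjection $\psi\colon I\otimes_QV\to V$.
For each of the finitely many maximal ideals of $V$, the elements $f\in I$ with $\psi(f\otimes1)$ in that ideal form a proper submodule containing $\n I$.
As $k$ is infinite, there is $f\in I$ such that $\psi(f\otimes1)$ is a unit.
Put $P=Q/(f)$.

Let $L$ be a finite free resolution of $V$ over $Q$, and put $C=R\otimes_QL$.
Then $\H_0(C)=V$ and $\H_1(C)=I\otimes_QV$.
Let $B\subseteq C_1$ consist of the cycles whose classes lie in the kernel of $\psi$, and let
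$$
X=(0\to C_1/B\to C_0\to0).
$$
This is a complex of $R$-modules with $\H_0(X)\cong\H_1(X)\cong V$.
The complex $P\otimes_QL$ has homology $V$ in degree $0$ and $(f)\otimes_QV\cong V$ in degree $1$, and no other.
The natural map $P\otimes_QL\to X$ induces the identity on $\H_0$ and multiplication by $\psi(f\otimes1)$ on $\H_1$.
It is therefore a quasi-isomorphism, so $X$ is perfect over $P$.

Since $f\in\n^2$, the minimal free resolution of $k$ over $P$ is infinite and eventually periodic \cite{E}.
Discarding its first terms, shifting, and tensoring with $R$ gives a periodic complex $F$ over $R$.
We have $X\in\K_F$, because $\Tor_n^P(X,k)=0$ for $n\gg0$.

The quotient $\db(R)/\thick k$ is the bounded derived category of the total ring of fractions of $R$, which is a finite product of fields.
The complex $X$ is nonzero over each of these fields, so $X\oplus k$ generates $\db(R)$.
Hence $k$ generates $\db(R)/\K_F$.
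By Theorem \ref{main} and Lemma \ref{spec}(1), this quotient has infinite Orlov spectrum, which contradicts Lemma \ref{spec}(2).
\end{proof}

To extend the last proof to a general local ring, it would suffice to find a periodic complex $F$ such that $k$ generates $\db(R)/\K_F$.
We do not know whether one always exists.
We end with this problem and its counterpart for singularity categories.

\begin{ques}\label{open}
Let $R$ be an excellent local ring.
\begin{enumerate}[(1)]
\item
If $\db(R)$ has finite Orlov spectrum, must $R$ be a complete intersection?
This holds when $R$ is artinian, when $R$ is a reduced curve singularity as in Theorem \ref{curve}(2), and when $R$ is an isolated singularity with a nonzero periodic module.
\item
If $\bx_{\ds(R)}(k)$ is finite, must $R$ be a complete intersection or uniformly dominant?
Theorem \ref{B} gives an affirmative answer when $\widehat R$ has a nonzero periodic module.
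\end{enumerate}
\end{ques}

\end{document}
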